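\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand\cA{{\mathcal A}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\zero{\mathbf{0}}
\newcommand\one{\mathbf{1}}

\title{Finding a non-minority ball by ordinary median selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ balls has one of two hidden colors. A query is a triple of balls, and the reply names a ball whose color appears at least twice in the triple. Gerbner, Keszegh, P\'alv\"olgyi, Patk\'os, Vizer and Wiener proved that finding a ball whose color class has size at least $n/2$ takes $\Theta(n)$ adaptive or $\Theta(n^3)$ non-adaptive queries. We give a short, self-contained proof. Their adaptive bound relies on a five-phase variant of the median of medians algorithm. We show that any ordinary median algorithm can be used unchanged, at the price of one query per comparison and four further queries per ball. Both upper bounds come out with better constants.

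\medskip\noindent
\emph{Keywords:} combinatorial search, majority, median
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $B$ be a set of $n\ge 3$ balls with an unknown coloring $c:B\to\{0,1\}$. We want to point to a \emph{non-minority ball}, one whose color class has at least $n/2$ members. A \emph{query} consists of three distinct balls. It is answered by a ball that shares its color with another ball of the query, and an adversary chooses among the valid answers. Let $A_3(n)$ be the worst-case number of queries of the best \emph{adaptive} algorithm, which sees each answer before choosing the next query. Let $N_3(n)$ be the same quantity for \emph{non-adaptive} algorithms, which fix all queries in advance.

In the classical majority problem a query tests whether two balls have the same color; see Boyer and Moore \cite{BM} and Saks and Werman \cite{SW}. Several versions with larger queries have been studied \cite{MKW,EH,GV}. The version above is due to Gerbner, Keszegh, P\'alv\"olgyi, Patk\'os, Vizer and Wiener \cite{G}, whose main result is that $A_3(n)=\Theta(n)$ and $N_3(n)=\Theta(n^3)$. Chang, Gerbner and Patk\'os \cite{CGP} extended the adaptive bound to larger queries and more colors, using the algorithm of \cite{G} as a subroutine.

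The hard part is $A_3(n)=O(n)$. The proof in \cite{G} first finds two balls of different colors. With their help, two queries about balls $x,y$ establish one of $c(x)\le c(y)$, $c(x)\ge c(y)$ and $c(x)\ne c(y)$. A non-minority ball is a median of the colors, but a median algorithm cannot digest the third outcome. The authors therefore rebuild the algorithm of Blum, Floyd, Pratt, Rivest and Tarjan \cite{BFPRT}. The result, called MoM3, carries a four-part partition through the recursion, has five phases and ends in four cases, most of them with subcases. It leads to a bound of about $119n$ queries.

We leave the median algorithm as it is. Two balls of different colors can be ordered arbitrarily without changing the color counts, but doing so may clash with comparisons made earlier. No clash occurs if the ball declared small is minimal, and the ball declared large is maximal, in the partial order built so far. Our key step shows that when a comparison fails, two more queries yield either such a pair or an extreme ball of known color. These balls are then never queried again, so there are at most $n$ failures.

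To state the results, call the $\lceil m/2\rceil$th element of a linear order on $m$ elements its \emph{median}. Let $M(m)$ be the number of comparisons needed in the worst case to find the median of an unknown linear order. It is a textbook fact that $M(m)=O(m)$ \cite{BFPRT}. For completeness, the Appendix gives the one-paragraph proof of $M(m)\le 40m$.

\begin{theorem}\label{thm:adapt}
We have $n/6\le A_3(n)\le M(n-2)+4(n-2)$. In particular, $A_3(n)=\Theta(n)$.
\end{theorem}

Dor and Zwick \cite{DZ} proved $M(m)\le 2.95m+o(m)$, so in fact $A_3(n)\le 6.95n+o(n)$.

\begin{theorem}\label{thm:nonadapt}
(i) We have $N_3(n)\ge\frac12\binom n3$ for odd $n$, and $N_3(n)\ge\frac18\binom{n-2}3$ for even $n$.

(ii) We have $N_3(n)\le(\frac34+o(1))\binom n3$.
\end{theorem}

The use of two reference balls and the algorithm that finds them come from \cite{G}. So does the cancellation of pairs of different colors, an idea familiar from \cite{BM}. Theorem~\ref{thm:nonadapt}(i) and its proof are from \cite{G}, except that we treat both parities at once. In part (ii) we apply the minimal cover argument of \cite{G} to an explicit query set instead of a random one, which lowers the constant from $5/6$ to $3/4$. The main new ingredients are Algorithm CE below and the simulation built on it. No result of \cite{G} is assumed.

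Section~\ref{sec:algs} describes two short algorithms, and Section~\ref{sec:proofs} proves the theorems. Section~\ref{sec:rem} explains why median selection cannot be avoided and lists open problems.

\section{Algorithms}
\label{sec:algs}

The first algorithm, taken from \cite{G}, supplies the reference balls.

\bigskip\noindent
\fbox{\textbf{Algorithm 2DB (Two Different Balls)}}

\medskip\noindent
\textbf{Input}: the set $B$.

\smallskip\noindent
\textbf{Output}: two balls, which have different colors unless $B$ is monochromatic.

\smallskip\noindent
\textbf{Description.} Hold two balls. For each of the other $n-2$ balls in turn, query it together with the two held balls, drop the answer, and hold the remaining two.

\medskip
A dropped ball always shares its color with a ball that stays. Hence every color seen so far is represented among the held balls, and the output is as claimed.

Call the two output balls $\zero$ and $\one$, and put $X=B\setminus\{\zero,\one\}$. In arguing correctness we may assume that they have different colors, since otherwise every ball is a non-minority ball. This assumption is harmless for the running time: the steps below can be carried out whatever answers arrive, and our query counts do not depend on the colors. Name the colors so that $c(\zero)=0$ and $c(\one)=1$. The following is immediate from the definition of an answer.

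\begin{observation}\label{obs:query}
Let $a,b\in X$ be distinct.

(i) If the answer to $\{\zero,a,b\}$ is $a$, then $c(a)\le c(b)$. If it is $\zero$, then $a$ or $b$ has color $0$.

(ii) If the answer to $\{\one,a,b\}$ is $a$, then $c(a)\ge c(b)$. If it is $\one$, then $a$ or $b$ has color $1$.
\end{observation}

A coloring is \emph{monotone} on a partially ordered set if $a\prec b$ implies that the color of $a$ is at most the color of $b$.

\bigskip\noindent
\fbox{\textbf{Algorithm CE (Comparison or Extremes)}}

\medskip\noindent
\textbf{Input}: a set $P\subseteq X$ with a partial order $\prec$ on which $c$ is monotone, and two incomparable balls $x,y\in P$.

\smallskip\noindent
\textbf{Output}: one of the following, using one query in case (a) and at most three in the other cases.
\begin{itemize}
\item[(a)] A true inequality, either $c(x)\le c(y)$ or $c(y)\le c(x)$.
\item[(b)] A minimal ball of $P$ known to have color $0$, or a maximal ball of $P$ known to have color $1$.
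\item[(c)] A minimal ball $u$ and a maximal ball $w\ne u$ of $P$ with $c(u)\ne c(w)$.
\end{itemize}

\noindent
\textbf{Description.} Choose a minimal ball $u\preceq x$ and a maximal ball $w\succeq y$. As $x$ and $y$ are incomparable, $u$ is neither $y$ nor $w$, so each query below consists of three distinct balls.

For (b) it suffices to learn the color of any ball of $P$. Indeed, a minimal ball below a ball of color $0$ has color $0$, and a maximal ball above a ball of color $1$ has color $1$. Each step uses Observation~\ref{obs:query}.

\medskip\noindent
\textbf{Step 1:} \textsf{Ask $\{\zero,x,y\}$.} If the answer is $x$ or $y$, stop with (a). Otherwise $x$ or $y$ has color $0$. Since $c(u)\le c(x)$, \emph{$u$ or $y$ has color $0$}.

\medskip\noindent
\textbf{Step 2:} \textsf{Ask $\{\one,u,y\}$.} If the answer is one of $u$ and $y$, then the other one has color $0$; stop with (b). Otherwise $u$ or $y$ has color $1$. Since $c(y)\le c(w)$, \emph{$u$ or $w$ has color $1$}.

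\medskip\noindent
\textbf{Step 3:} \textsf{Ask $\{\zero,u,w\}$.} If the answer is one of $u$ and $w$, then the other one has color $1$; stop with (b). Otherwise $u$ or $w$ has color $0$. Both colors thus occur on $\{u,w\}$; stop with (c).

\section{Proofs of the main theorems}
\label{sec:proofs}

We begin with the adaptive case.

\medskip\noindent
\textbf{Theorem~\ref{thm:adapt}.}
\textit{We have $n/6\le A_3(n)\le M(n-2)+4(n-2)$.}

\begin{proof}
Run Algorithm 2DB, and put $m=|X|=n-2$. We keep $X$ split into a list $L$, a partially ordered set $P$ and a list $H$. At the start $P=X$, with no relations. Order $X$ by placing $L$ below $P$ and $P$ below $H$, with each list increasing in its own order, and write $\prec$ for this partial order. Incomparable balls can then occur only within $P$.

Let $c^*$ be the coloring of $X$ that equals $0$ on $L$, $c$ on $P$, and $1$ on $H$. We maintain two properties:
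\begin{itemize}
\item[(1)] $c$ is monotone on $P$, and consequently $c^*$ is monotone on $X$;
\item[(2)] $c^*$ and $c$ give color $0$ to the same number of balls of $X$.
\end{itemize}

Let $\cA$ be an algorithm that finds the median of a linear order on $X$ with at most $M(m)$ comparisons. We run $\cA$ and answer its questions ourselves. Suppose it asks us to compare $x$ and $y$. As long as they are incomparable, we apply Algorithm CE to $P,x,y$ and act on its output.
\begin{itemize}
\item In case (a), add $x\prec y$ or $y\prec x$ according to the inequality obtained, and take the transitive closure.
\item In cases (b) and (c), move the minimal ball obtained (if any) to the end of $L$, and the maximal ball obtained (if any) to the front of $H$.
\end{itemize}
Once $x$ and $y$ are comparable, we answer according to $\prec$.

These actions keep $\prec$ a partial order and never remove a relation from it, because only minimal balls go down and only maximal balls go up. Property (1) is clearly preserved. Property (2) is preserved because $c^*$ is unchanged in cases (a) and (b), while in case (c) it is either unchanged or has the colors of two balls exchanged.

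\emph{The number of queries.} At every moment our answers to $\cA$ agree with any linear extension of $\prec$. So $\cA$ stops after at most $M(m)$ comparisons. Case (a) costs one query and occurs at most once per comparison. Cases (b) and (c) cost at most three queries and shrink $P$, so together they occur at most $m$ times. Including Algorithm 2DB, we ask at most $M(m)+4m$ queries.

\emph{Correctness.} Let $z$ be the output of $\cA$. By (1), the final order $\prec$ has a linear extension in which all balls with $c^*=0$ precede all balls with $c^*=1$. Our answers agree with this extension, so $z$ is its median. Hence $c^*$ takes the value $c^*(z)$ on at least $m/2$ balls of $X$, and by (2) so does $c$. Together with one of $\zero,\one$, at least $n/2$ balls of $B$ have color $c^*(z)$. We output a ball of that color: $z$ if $z\in P$, $\zero$ if $z\in L$, and $\one$ if $z\in H$.

\emph{The lower bound.} Fewer than $n/6$ queries cover a set $T$ of fewer than $n/2$ balls, and every coloring that is constant on $T$ is consistent with the answers. So a ball of $T$ may have color class $T$, and any other ball may be alone in its color class. No output is safe.
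\end{proof}

For the non-adaptive case, fix the answers to a query set. A \emph{minority set} is a set of fewer than $n/2$ balls that is a color class of some coloring consistent with these answers. A ball is a safe output exactly when it lies in no minority set. Thus a query set fails if and only if it can be answered so that the minority sets cover $B$.

\medskip\noindent
\textbf{Theorem~\ref{thm:nonadapt}.}
\textit{(i) We have $N_3(n)\ge\frac12\binom n3$ for odd $n$, and $N_3(n)\ge\frac18\binom{n-2}3$ for even $n$.}

\textit{(ii) We have $N_3(n)\le(\frac34+o(1))\binom n3$.}

\begin{proof}
(i) Write $n=2h+t$ with $t\in\{1,2\}$. The case $n=4$ is trivial, so we may assume $h\ge t$. Let $\cQ$ be a query set that does not fail, and let $Y,Y'$ be disjoint sets of $t$ balls each. We claim that more than $h-t$ queries meet both $Y$ and $Y'$.

If not, the other balls can be split into a set $W$ of size $h-t$ and a set $Z$ of size $h$ so that no query meets all of $Y,Y',Z$. If a query has two balls in the same one of the four parts, answer with one of them. Answer the remaining queries with the underlined part:
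\[
(Y,Y',\underline{W}),\qquad (\underline{Y},Z,W),\qquad (\underline{Y'},Z,W).
\]
Each answer is valid when any one of $Z$, $W\cup Y$, $W\cup Y'$ is a color class. These sets have size $h<n/2$ and cover $B$, so $\cQ$ fails. This proves the claim.

A pair of balls lies in $3|\cQ|/\binom n2$ queries on average, and there are $t^2$ pairs between $Y$ and $Y'$. Averaging the claim over $Y,Y'$ gives $3t^2|\cQ|/\binom n2\ge h-t+1$. This reads $|\cQ|\ge n(n-1)^2/12$ for odd $n$ and $|\cQ|\ge n(n-1)(n-4)/48$ for even $n$, which implies (i).

(ii) Split $B$ into two halves, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and ask the $(\frac34+o(1))\binom n3$ triples that meet both. Suppose that this fails, and let $S_1,\dots,S_r$ be a minimal cover of $B$ by minority sets. Then $r\ge3$, and each $S_i$ contains a ball $b_i$ that lies in no other $S_j$.

Let $i\ne j$ and $z\notin S_i\cup S_j$, and choose $k$ with $z\in S_k$. The sets $S_i,S_j,S_k$ meet $\{b_i,b_j,z\}$ in $\{b_i\},\{b_j\},\{z\}$, respectively. No answer to this triple is consistent with all three colorings. So the triple was not asked, and it lies within one half.

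Taking $z=b_k$ shows that all the balls $b_i$ lie in the same half. It follows that a ball of the other half is missed by at most one $S_i$, so it is covered at least $r-1$ times. Every ball is covered at least once, and therefore
\[
\sum_{i=1}^r|S_i|\ge n+(r-2)\lfloor n/2\rfloor .
\]
This is impossible, since $|S_1|+|S_2|<n$ and $|S_i|\le\lfloor n/2\rfloor$ for all $i$.
\end{proof}

\section{Remarks on other models}
\label{sec:rem}

Every proof of $A_3(n)=O(n)$ has to contain or use the fact that $M(n)=O(n)$, for the following reason.

\begin{prop}\label{prop:converse}
If $n$ is odd, then $M(n)\le 3A_3(n)$.
\end{prop}

\begin{proof}
Given an unknown linear order on $B$, answer each triple with its middle element, which takes at most three comparisons. These answers are consistent with every coloring whose classes are an initial and a final segment. Only the median is a non-minority ball in all such colorings, so it must be the output.
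\end{proof}

Our argument also covers the model for which MoM3 was designed. There the balls $\zero$ and $\one$ are given, and a pair $\{a,b\}$ is answered by a true statement among $c(a)\le c(b)$, $c(a)\ge c(b)$ and $c(a)\ne c(b)$. One such statement provides a valid answer to both $\{\zero,a,b\}$ and $\{\one,a,b\}$. For an inequality, take the smaller and the larger ball, respectively. Otherwise take the reference ball. These are the only queries that Algorithm CE asks, so the simulation in Section~\ref{sec:proofs} can replace MoM3 in the proof for larger odd queries in \cite{CGP}.

\subsection*{Open problems}

$\bullet$ Is $A_3(n)\le M(n)+o(n)$? This would remove the overhead of our reduction.

\medskip\noindent
$\bullet$ What is the asymptotic value of $N_3(n)/\binom n3$, and does it depend on the parity of $n$?

\appendix

\section{Proof that $M(m)\le 40m$}

This is the standard argument of \cite{BFPRT}. We show by induction that the element of any prescribed rank among $m$ linearly ordered elements can be found with at most $40m$ comparisons. If $m<48$, compare all pairs. Otherwise form $g=\lfloor m/5\rfloor$ disjoint groups of five and compare all pairs within each group, using at most $2m$ comparisons. Find the median $p$ of the $g$ group medians, using at most $8m$ comparisons by induction. Then compare $p$ with every other element. At least $3g/2\ge0.3(m-4)$ elements are at most $p$, and at least that many are at least $p$. So either $p$ is the element sought, or that element has a known rank in a known set of size at most $0.7m+1.2$. By induction, $28m+48$ further comparisons find it. The total is at most $39m+48\le40m$. \qed

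\end{document}
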